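# Freezing by Heating with Probability One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the off-lattice counterflow model of Helbing, Farkas, and Vicsek, with its inertia, singular repulsion, and truncated noise. For every even particle number $N\ge4$ we prove that the sequence fluid → solid → molten occurs on suitable strips at short relaxation times. Weak noise preserves lanes forever. Intermediate noise drives *every initial state, with probability one*, into a permanent crystallized state with zero efficiency and higher energy. Strong noise dissolves this state. We also find the smallest number of particles that can jam these strips. For bulk crystals we obtain a stability window that does not shrink at fixed density and aspect ratio. Long crystals become unstable when the noise amplitude reaches $2\sqrt3-3$ times the driving force.

---

In driven systems, fluctuations can create order that they would destroy in equilibrium. A well-known example is due to Helbing, Farkas, and Vicsek [1]. In their simulations, repelling particles driven in opposite directions along a strip formed lanes at weak noise and a blocked crystal of higher energy at stronger noise. They called this "freezing by heating". The runs involved up to 160 particles, gave a smooth crossover, and left the dependence on system size undecided.

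The effect has since become part of the standard picture of crowd dynamics [2], and blocked phases are familiar from lattice models [3]. Off the lattice, laning has been examined by finite-size scaling [4] and by linearized and kinetic theories [5]. Jammed states have been mapped numerically [6]. To our knowledge, however, it has not been proved for the model of Ref. [1] that noise must freeze the flow, or that the frozen state lasts.

In this paper we prove both statements, for arbitrarily large particle numbers. We combine three known ideas: bounded noise can be treated as a control [7], stiff overdamped particles obey a contact dynamics [8], and stable packings of hard discs have no infinitesimal flex [9]. The main new ingredient is an exact count of the discs needed for a jam. At this number no smaller group can get stuck, which allows us to determine the fate of every initial state.

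Particle $i$ has position $r_i=(x_i,y_i)$, velocity $v_i$, and driving direction $\sigma_ie$, where $e=(1,0)$. Half of the particles have $\sigma_i=+1$ and half have $\sigma_i=-1$. We measure lengths in units of the diameter $D$, speeds in units of the free speed $v_0$, and forces in units of the drive $F=mv_0/\tau$. The model [1] then reads

$$
\mu\dot v_i+v_i=f_i-\epsilon\nabla_iU,\qquad f_i=\sigma_ie+\xi_i,\qquad U=\sum_b g_b^{-B},\tag{1}
$$

with $\mu=v_0\tau/D$ and $\epsilon=A/(FD^{B+1})$. We fix the mass $m$, the potential parameters $A$ and $B>1$, and $v_0$ and $D$. Thus $\mu$ and $\epsilon$ are both proportional to the relaxation time $\tau$. The strip has period $L$, and its width is $h+1$. The gaps $g_b$ are $|r_i-r_j|-1$, $y_i$, and $h-y_i$. To have a smooth force, we sum over all periodic images and both walls, whereas Ref. [1] keeps only the nearer wall.

The fluctuations $\xi_i$ are drawn independently at time steps of length $\delta$ and held constant in between. As in Ref. [1], their law is a Gaussian of intensity $\theta$, truncated at

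$$|\xi_i|=a=3\sqrt\theta/F .$$

We use only that its support is the whole disc of radius $a$. The efficiency $E$ is the long-time average of $N^{-1}\sum_i\sigma_i\dot x_i$. The total energy, including the wall terms, is $W=\mu|v|^2/2+\epsilon U$. Distances between configurations are taken modulo common translations along $e$.

The *lane states* form the open set $\Lambda$ of configurations in which all gaps are positive and $y_j-y_i>1$ whenever $\sigma_i=+1$ and $\sigma_j=-1$. A *bound cluster* is a finite configuration of hard discs on the infinite strip that contains both species and locally minimizes

$$
H(r)=-\sum_i(\sigma_i-\bar\sigma)x_i ,\tag{2}
$$

where $\bar\sigma$ is the mean of its $\sigma_i$. Our results are as follows.

**(I)** *A bound cluster has at least $2\lceil h\rceil$ discs. For every $n\ge2$ there is an open interval of widths $h$, with upper end $n-\frac12$, for which a bound cluster with $n$ discs of each species exists. For these widths there are finitely many bound clusters of $2n$ discs. Each joins the two walls and consists of at most three hinged pieces of hexagonal lattice.*

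**(II)** *Take such a width, $N=2n$, and a tolerance $\rho>0$. There is $a_2\in(0,1)$ with the following property. Choose $a_1\in(0,a_2)$ and $a_3>1$, then any sufficiently large $L$, and then a compact set $\mathcal C\subset\Lambda$. There are $\alpha,c>0$ such that, for all sufficiently small $\tau$ and $\delta$:*

*(a) If $a\le\alpha\epsilon$, every trajectory starting in $\mathcal C$ with speeds at most 2 stays in $\Lambda$ forever, with $E=1+O(\tau)$ and $W=O(\tau)$.*

*(b) If $a_1\le a\le a_2$, then from every initial state the system almost surely ends up within distance $\rho$ of one bound cluster of all $N$ particles and stays there. It has $E=0$, and the long-time average of $W$ is at least $c\,\tau^{1/(B+1)}\gg\tau$. It remains frozen if the noise is then reduced.*

*(c) If $a=a_3$, the system almost surely returns to $\Lambda$ at arbitrarily late times. The same holds for $a_1\le a\le a_2$ if even one particle is removed.*

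Bounds on long-time averages refer to their upper and lower limits. The third result concerns bulk crystals. For integers $\ell>k\ge5$, let $h=(k-1)\sqrt3/2$ and place $N=2k\ell$ discs at

$$
\big(j/2,\ s\sqrt3/2\big),\qquad 0\le s<k,\quad -2\ell<j\le2\ell,\quad j\equiv s \pmod 2,\tag{3}
$$

with $\sigma=+1$ for $j\le0$ and $\sigma=-1$ otherwise. Put $a_*=2\sqrt3-3\approx0.464$.

**(III)** *Let $L\ge2\ell+1$. The following hold for sufficiently small $\tau$ and $\delta$.*

*(a) The crystal (3) is permanent, in the sense specified after Eq. (10), if*

$$
\frac1a>\frac1{a_*}+\frac{5k}{\ell-k}.\tag{4}
$$

*(b) Suppose also that $L\ge20\ell/a$. There is a connected component of $\Lambda$ such that, from any prescribed compact subset of it and speeds at most 2, the crystal forms with probability bounded below. Almost surely, these lane states are eventually abandoned for good.*

*(c) If $a>a_*/(1-2/N)$, the system almost surely leaves a fixed neighborhood of the crystal.*

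For example, $\ell=6k$ and $L=1200k$ admit the window $0.1\le a\le0.3$ for all $k$, while the density and the aspect ratio tend to positive constants. For $\ell/k\to\infty$, the bounds in (a) and (c) meet at $a_*$.

We derive (I) and (II) in five steps and then turn to the energy and to (III). Constants $C$ do not depend on $\tau$ or $\delta$.

*First*, we identify the dynamics at small $\tau$. Let $Q$ be the set of configurations with all $g_b\ge0$, and call $b$ a contact if $g_b=0$. A configuration is *regular* if no chain of contacts winds around the strip. This is an open condition. It holds automatically if $L>N$ or if the strip is infinite.

At a regular configuration, some velocity field opens all contacts at a positive rate. Indeed, stretching each connected group in the $x$ direction opens all nonvertical contacts. The remaining contacts belong to vertical stacks. No stack touches both walls, because our widths are not integers. We can therefore add a small vertical field that expands each stack and moves it away from any wall it touches. On a compact regular set, a partition of unity now gives a smooth field $w(r)$ and a number $g_0>0$ such that $\nabla g_b\cdot w\ge1$ whenever $g_b\le g_0$.

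Equation (1) implies

$$
\dot W=f\cdot v-|v|^2\le\tfrac12\big(|f|^2-|v|^2\big).\tag{5}
$$

Hence solutions exist for all times, and $\int_0^1|v|^2dt\le2W(0)+C$. Let $\lambda_b=\epsilon Bg_b^{-B-1}$ be the repulsive forces, and suppose that the motion stays in a compact regular set. Multiplying (1) by $w$ and integrating the inertial term by parts gives

$$
\sum_b\int_0^1\lambda_b\,dt\le C\big(1+\sqrt{W(0)}+\mu W(0)\big).\tag{6}
$$

Gaps larger than $g_0$ contribute only $O(\epsilon)$ to forces and energies. Since $\epsilon g_b^{-B}=\lambda_bg_b/B$, the integral $\int_0^1W\,dt$ obeys a bound of the same form. Together with $\dot W\le C$, this yields, for small $\tau$,

$$
W(1)\le\tfrac12W(0)+C.\tag{7}
$$

Now let $\tau\to0$, with $W(0)$ bounded, $r(0)$ convergent, and $\xi$ weakly convergent. By (5), $v$ is bounded in $L^2$ and $\mu v\to0$ uniformly. Along a subsequence, $r$ converges uniformly. By (6), the $\lambda_b$ converge to nonnegative measures supported on the times of contact. The limit satisfies

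$$
\dot r=f+\sum_b\lambda_b\nabla g_b(r),\qquad r\in Q,\quad\lambda_b\ge0,\quad\lambda_bg_b=0 .\tag{8}
$$

Multiplication by $w$ shows that the measures have densities. Equation (8) is the contact model of Maury and Venel [8].

Since $\dot g_b=0$ almost everywhere on $\{g_b=0\}$, the contact force in (8) is orthogonal to $\dot r$. Both therefore have norm at most $|f|$, and multiplication by $w$ gives $\sum_b\lambda_b\le C$. For a contact $b$ and a nearby $z\in Q$, we have $0\le g_b(z)\le\nabla g_b(r)\cdot(z-r)+C|z-r|^2$. Thus

$$
\sum_b\lambda_b\nabla g_b(r)\cdot(r-z)\le C|r-z|^2 .\tag{9}
$$

Gronwall's inequality now gives uniqueness and continuous dependence on the initial point. Stopping the motion on exit from a compact regular neighborhood, we conclude that *solutions of (1) converge uniformly to the solution of (8) on every finite time interval on which the latter is regular*. Starting (1) at $r+\epsilon^{1/B}w$, the same argument proves existence for (8), also when $\xi$ is a bounded continuous function of position and time.

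*Second*, we transfer two properties from (8) to the random system. For a configuration $r^*$, let $K$ be the cone of fields $u$ with $\nabla g_b(r^*)\cdot u\ge0$ at all contacts. We write $\mathbb Re$ for the common translations along the strip. We call a regular $r^*$ a *trap at amplitude $a$* if

$$
\sum_i(\sigma_ie+\xi_i-\bar\xi e)\cdot u_i<0\qquad\text{for all } u\in K\setminus\mathbb Re,\ \ |\xi_i|\le a,\tag{10}
$$

where $\bar\xi=N^{-1}\sum_i\xi_i\cdot e$. A trap is *permanent* in the following sense. Given a small $\rho$ and an energy bound $W_0$, for small $\tau$ every solution of (1) that comes within $\rho/2$ of $r^*$ with $W\le W_0$ stays within $\rho$ forever. This holds for every noise history bounded by $a$.

To see this, write $r=r^*+u$, with $r^*$ translated so that $\sum_iu_i\cdot e=0$. As $u\to0$ within $Q$, all limit points of $u/|u|$ lie in $K$. By compactness, (10) gives $f\cdot u\le-2\kappa|u|$ for small $u$, with some $\kappa>0$. By (9), solutions of (8) then satisfy $d|u|/dt\le-\kappa$ until $u=0$.

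Take $\rho<\kappa$, and enlarge $W_0$ so that (7) preserves the bound $W\le W_0$. The first step and the weak compactness of bounded noise histories show that, for small $\tau$, a solution of (1) starting within $\rho/2$ stays within $\rho$ for one time unit and ends within $\rho/2$. Iteration proves permanence.

The other property concerns steering. Suppose that from each point of a compact set, some control with $|\xi_i(t)|\le a_1$ leads along a regular solution of (8) into an open set $O$. *Then, for bounded initial energy, bounded $a\ge a_1$, and small $\tau$ and $\delta$, the random system enters $O$ within a fixed time with conditional probability at least some $p>0$.*

Indeed, by the first step each control also works for (1), from a neighborhood of its starting point. It may be replaced by any noise whose value on each complete time step is close enough to the mean of the control over that step. Finitely many neighborhoods cover the compact set, and the corresponding noise histories have probability bounded below. The time does not depend on $\tau$, so (5) also bounds the energy on arrival.

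*Third*, we prove (I). If bound clusters exist, consider one, $r$, with the fewest discs. Its contact graph is connected. Otherwise each component could be translated separately along $e$ and would therefore have mean charge $\bar\sigma$. It would then be a smaller bound cluster.

We claim that

$$
H(u)>0\qquad\text{for all } u\in K\setminus\mathbb Re.\tag{11}
$$

Let $u\in K$ satisfy $H(u)\le0$. We move the discs along straight lines, as is usual for packings [9]. The gaps are convex functions, so $r+su\in Q$ for small $s>0$. Since $H$ has not increased, $r+su$ is again a smallest bound cluster, and so it is connected. But a pair contact survives only if $u_i=u_j$, because $|r_i-r_j+s(u_i-u_j)|^2\ge1+s^2|u_i-u_j|^2$. Hence $u$ is a translation.

If $u$ had a vertical component, $r+su$ would touch no wall. Its cone would contain both senses of rigid rotation, and one of them would have $H\le0$. This contradicts the preceding argument and proves (11). In particular, the cluster touches both walls. It also has no *flex*, meaning a field outside $\mathbb Re$ that preserves all contacts to first order.

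Add the two walls as vertices of the contact graph. Call a disc *separating* if every path between the walls passes through it. There are at most two such discs. To see this, suppose that $i,j,l$ are separating, in this order from the bottom. They divide the graph into four parts that meet only at these discs. Only the first part touches the bottom, and only the last touches the top.

Keep the first part at rest. Rotate the second about $i$ at rate $\omega$. Move the third rigidly with rotation rate $\omega'$, matching the velocity at $j$. Translate the last with the velocity of $l$. Requiring this velocity to be horizontal imposes a single linear condition on $(\omega,\omega')$. A nonzero solution is a flex, which is impossible.

Now give capacity two to the separating discs and capacity one to all other discs. Every set of discs that separates the walls has capacity at least two. By Menger's theorem in its max-flow form, there are two wall-to-wall paths that share only separating discs. Each contains at least $\lceil h\rceil+1$ discs. The cluster therefore has at least $2(\lceil h\rceil+1)-2=2\lceil h\rceil$ discs.

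This number is attained by a hexagonal ribbon. For $j=1,\dots,2n$, place disc $j$ at $\big((-1)^j\sqrt3/4,\,(j-1)/2\big)$, with $\sigma_j=+1$ for odd $j$. Rotate the ribbon clockwise by a small angle $\phi$, and let discs $1$ and $2n$ touch the walls. The width is then

$$h=\big(n-\tfrac12\big)\cos\phi-\tfrac{\sqrt3}2\sin\phi .$$

The ribbon is a chain of triangles, and its two wall contacts have different $x$. It therefore has no flex, and its $4n-1$ contact gradients are independent. The contact forces that balance the drive are thus unique and continuous in $\phi$.

Call these forces $P$ at the walls, $d_j$ between discs $j$ and $j+1$, and $c_j$ between discs $j$ and $j+2$. The balance across the ribbon gives

$$
d_j=\tfrac2{\sqrt3}(\cos\phi-P\sin\phi)\quad(j\text{ odd}),\qquad d_j=\tfrac2{\sqrt3}P\sin\phi\quad(j\text{ even}).
$$

At $\phi=0$, the balance along the ribbon gives

$$
P=\frac n{\sqrt3},\qquad c_{2i-1}=\frac{n-i}{\sqrt3},\qquad c_{2i}=\frac i{\sqrt3}\qquad(1\le i<n).
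$$

All forces are therefore positive for small $\phi>0$. This implies (11), so the ribbon is a bound cluster.

For these widths, consider any bound cluster of $2n$ discs. Its two paths are shortest paths of $n$ steps, and together they cover it. Number their discs by levels $0,\dots,n$, and let $s_j\in\{1,2\}$ be the number of discs at level $j$. Contacts join equal or adjacent levels, and only levels $0$ and $n$ touch the walls.

Every contact between adjacent levels lies on a wall-to-wall path of $n$ steps, so it rises by at least $h-(n-1)>0$. Two levels cannot be joined by four contacts, since these would form a rhombus and give both levels the same midpoint. The number of contacts is therefore at most

$$
\sum_{j=0}^n(s_j-1)+\sum_{j=0}^{n-1}(s_j+s_{j+1}-1)+s_0+s_n=4n-1 .
$$

The absence of a flex forces equality. The cluster thus consists of equilateral triangles glued along their edges, with hinges only at the two separating discs. The middle piece may reduce to a single bond. Modulo translation, each such cluster is an isolated solution of its polynomial contact equations, so there are finitely many. This proves (I).

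By (11) and compactness, all bound clusters with $n$ discs of each species are traps at some common amplitude $a_2\in(0,1)$. Let $O$ be the union of their open $\rho/2$-neighborhoods, where we may assume that $\rho$ is small.

*Fourth*, we show that controls of size $a_1$ can steer every configuration into $O$ under (8). Call a group of particles *sorted* if it has no contacts, its $+$ particles satisfy $y<(h-1)/2$, and its $-$ particles satisfy $y>(h+1)/2$. With zero control, a sorted group stays sorted. On the infinite strip, we prove the following by induction on $\nu\le N$.

*Any $\nu$ of the particles, with horizontal extent at most $R$, can be steered within a time $T(R)$ to a sorted state or, if $\nu=N$, into $O$.*

The case $\nu=1$ is clear. Let $T$ be an increasing function that works for smaller groups, and let $V$ be the speed bound for (8). Define

$$R_1=1,\qquad R_{j+1}=R_j+2VT(NR_j)+1 .$$

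Suppose that the extent exceeds $NR_{N+2}$. Among the spacings between consecutive $x$ coordinates, one exceeds $R_{N+2}$. Moreover, some interval $[R_j,R_{j+1})$ with $j\le N+1$ contains no spacing. Cut the group at all spacings of size at least $R_{j+1}$. The resulting subgroups have extent at most $NR_j$ and cannot meet within the time $T(NR_j)$. By induction, they can all be sorted in that time.

It remains to reach a large extent or the set $O$. A group of one species can follow any allowed path slowly in its moving frame, so it can be opened and stretched. For a mixed group, let $\mathcal R$ be the closure of the reachable set, modulo translation. By continuous dependence, no control leads out of $\mathcal R$. If $\mathcal R$ is unbounded, we are done. Otherwise $H$ attains its minimum over $\mathcal R$ at some $r^*$.

This $r^*$ is a bound cluster. If it were not, there would be $z\in Q$ arbitrarily close to it with $H(z)<H(r^*)$. Work in the frame moving with velocity $\bar\sigma e$. Start at $r^*$ and apply the control $\xi=-C(r-z)$, with $C$ from (9). As long as this control is admissible, $r\in\mathcal R$ and

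$$
\frac12\frac d{dt}|r-z|^2\le H(z)-H(r)\le H(z)-H(r^*)<0 .\tag{12}
$$

If $C|r^*-z|<a_1$, the control therefore stays admissible forever. Then (12) makes $|r-z|^2$ negative, which is absurd.

By (I), a bound cluster requires $\nu=N$. In that case $r^*\in O$, so $O$ is reachable. Finally, the targets are open and the initial configurations of extent at most $R$ form a compact set. Continuous dependence thus gives a uniform time, which completes the induction.

On the periodic strip we cut in the same way, now using the function $T$ for all $\nu\le N$ and taking $L>NR_{N+2}$. Every configuration can then be steered into $O$ or into $\Lambda$.

Within $\Lambda$, any smooth path $z(t)$ can be followed in the form $r_i=z_i(t)+t\sigma_ie$, provided it is traversed slowly. Waiting until $t$ is a multiple of $L$ removes the shift. For $L>N$, the set $\Lambda$ is connected up to relabeling. To see this, make the $x$ coordinates within each species distinct and interpolate their spacings linearly to $L/n>2$. This creates no contact, and afterwards the allowed $y$ coordinates form a convex set.

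Now open the contacts of the ribbon slightly along $w$, and pull its two species apart horizontally. Each half can be deformed without contacts into a sorted single file: make its $x$ coordinates distinct, stretch it, and then move its discs vertically. The time and length needed do not depend on $L$. For large $L$, we can therefore prepare these two files far apart in $\Lambda$ and reverse the deformation before they meet. The drive then brings the two halves together and into $O$.

Thus all of $Q$ can be steered into $O$. By (7), the energy of any solution of (1) eventually stays below a fixed bound. By the second step, each further time interval of a fixed length then leads to permanent capture with conditional probability at least $p$. Capture is therefore almost sure, and the waiting time has an exponential tail. Afterwards all relative displacements are bounded. Since $\sum_i\sigma_i=0$, this gives $E=0$. Permanence also covers weaker noise, so the transition is hysteretic. This proves (IIb), apart from the energy bound.

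For $a=a_3>1$, the control can cancel the drive, so every group can be stretched. With fewer than $2n$ particles, no bound cluster exists. In both cases the induction always ends in $\Lambda$, and repeated trials prove (IIc).

*Fifth*, we show by averaging [10] that weak noise cannot break the lanes. Write $\sigma e=(\sigma_ie)_i$ and define on $\Lambda$

$$
\bar U(r)=\frac1L\int_0^LU(r+t\sigma e)\,dt .
$$

This function is smooth and invariant under the free motion. Since $B>1$, it diverges at the boundary of $\Lambda$, so its sublevel sets are compact. By Sard's theorem, it has a regular value $U_0>\max_{\mathcal C}\bar U$. Near this level, $|\nabla\bar U|$ is bounded below by a positive constant.

The function $\psi=\nabla\bar U\cdot(\nabla U-\nabla\bar U)$ has zero mean along the free motion. Hence

$$\chi(r)=\frac1L\int_0^Lt\,\psi(r+t\sigma e)\,dt$$

satisfies $\sigma e\cdot\nabla\chi=\psi$. The shifted position $\tilde r=r+\mu v$ obeys $d\tilde r/dt=f-\epsilon\nabla U(r)$. While $\bar U(\tilde r)\le U_0+1$, the repulsive forces are $O(\epsilon)$, the speeds stay at most 2, and

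$$
\frac d{dt}(\bar U+\epsilon\chi)(\tilde r)=-\epsilon|\nabla\bar U(\tilde r)|^2+O(a)+O(\tau^2).\tag{13}
$$

For $a\le\alpha\epsilon$, with $\alpha$ and $\tau$ small, this is negative on the level $\bar U+\epsilon\chi=U_0$. That level is therefore never crossed, and the motion stays in a compact subset of $\Lambda$. Averaging (1) over time gives $E=1+O(\tau)$, and $W=O(\mu+\epsilon)$. This proves (IIa).

The higher energy of the frozen state follows from $E=0$ and $a<1$ alone. Put $\gamma=\epsilon^{1/(B+1)}$, so that $\mu\ll\gamma$. If $W\le2\beta\gamma$, every gap is at least $\gamma(2\beta)^{-1/B}$, and hence $\sum_b\lambda_b\le B(2\beta)^{1+1/B}$. Fix $\beta$ so that this sum is at most $(1-a_2)/2$.

Divide time into intervals of length $s=\beta\gamma/(2C)$, where $\dot W\le C$. If $W\le\beta\gamma$ somewhere in an interval, then $W\le2\beta\gamma$ throughout the next one. During that next interval, by (1), $\sum_i\sigma_ix_i$ grows by at least

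$$N(1-a_2)s/2-O(\sqrt{\mu\gamma})\ \ge\ N(1-a_2)s/4 .$$

Let $\zeta$ be the fraction of intervals in which $W>\beta\gamma$ throughout. The long-time average of $|v|^2$ is bounded by (5). The Cauchy–Schwarz inequality therefore bounds the efficiency over a long time from below by $(1-\zeta)(1-a_2)/4-C\sqrt\zeta-o(1)$. Thus $E=0$ forces $\zeta$ to exceed a positive constant, and the average of $W$ is at least a constant times $\gamma$. This completes (II).

We now turn to the bulk crystal and verify (10) with constants that are uniform in its size. The argument is a dual form of the propagation of forces along lattice lines in triangular piles [11]. Let $u\in K$, translated so that $u^x=0$ at the bottom disc of column $j=0$. Put $d_\pm=(1/2,\pm\sqrt3/2)$ and $q_i^\pm=u_i\cdot d_\pm$. Then

$$
u_i^x=q_i^++q_i^-,\qquad \sqrt3\,u_i^y=q_i^+-q_i^-,\qquad |u_i|\le\tfrac2{\sqrt3}\big(|q_i^+|+|q_i^-|\big).\tag{14}
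$$

A *ray* is a path that runs to the right along diagonal contacts and is reflected in the two wall rows. At each disc, record the component of $u$ along the direction of travel. At a wall disc, record the incoming and then the outgoing component. Every $q_i^\pm$ appears on exactly one ray. The conditions defining $K$ say that *the recorded values never decrease along a ray, and $u^x$ never decreases along a row*.

In the bottom row, $q^-\le u^x/2\le q^+$. Hence $q^-\le0$ there for $j\le0$, and $q^+\ge0$ for $j\ge0$. Each ray returns to this row every $M=2(k-1)$ columns. It follows that both $q^\pm$ are nonpositive in all columns $j\le-M$ and nonnegative in all columns $j>M$.

Let $S=\sum|u_i^x|$, summed over these outer columns. There $\sigma_iu_i^x=-|u_i^x|$ and, by (14), $|u_i|\le2|u_i^x|/\sqrt3$. Since $|\bar\xi|\le a$, the outer columns contribute to (10) at most

$$
-\Big(1-a-\frac{2a}{\sqrt3}\Big)S=-\Big(1-\frac a{a_*}\Big)S .\tag{15}
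$$

In the $2M$ central columns, each row has equally many $+$ and $-$ discs, with the $+$ discs on the left. Monotonicity along the rows gives $\sum\sigma_iu_i^x\le0$ there.

For each ray, consider the increase from its last value in column $-M$ to its first value in column $M+1$. It bounds the modulus of every central value on that ray, and there are $2M+4=4k$ such values. Let $\Delta$ be the sum of these increases over all rays. Each outer region has $2\ell-M$ columns, so monotonicity gives $S\ge2(\ell-k)\Delta$. The central noise terms in (10) are therefore at most

$$
2a\cdot\frac2{\sqrt3}\cdot4k\Delta\le\frac{5ak}{\ell-k}\,S .\tag{16}
$$

If $S=0$, then $\Delta=0$ and $u=0$. Otherwise (4) makes the sum of (15) and (16) negative. The crystal is thus a trap, which proves (IIIa).

For (IIIb), open the crystal by stretching $x$ by the factor $1+\eta$ and shrinking $y-h/2$ by the factor $1-\eta^2$, with $\eta>0$ small. Separate its two halves horizontally, and fold each one in three moves:

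1. Stretch it about its center until the columns are 3 apart.
2. Shift the rows $s\equiv2,3\pmod4$ by $3/2$.
3. Compress it by a factor 3 towards the bottom wall if $\sigma=+1$, or towards the top wall if $\sigma=-1$.

No contact occurs. After the second move, two discs either differ by at least $3/2$ in $x$ or are at least four rows apart, and $2\sqrt3/3>1$. Since $h/3>1$, the result lies in $\Lambda$. Its component is the one meant in (IIIb).

Each disc moves at most $5\ell$, and each half occupies a length of at most $7\ell$. Unfolding therefore takes a time of at most $5\ell/a$, during which the halves approach by at most $10\ell/a$. If $L\ge20\ell/a$ and we begin just after they have passed each other, unfolding ends before they meet again. They then join to form the opened crystal. The second step gives a capture probability bounded below from the prescribed lane states. Visits to these states at arbitrarily late times would almost surely lead to capture, so such a history has probability zero.

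For (IIIc), take the leftmost disc of row $s=1$ and give it $u_i=(-\sqrt3/2,1/2)$. Set $u=0$ for all other discs. This field lies in $K$. Apply the control $au_i$ to that disc and $ae$ to all others. Then $\bar\xi>a(1-2/N)$, and the left side of (10) equals

$$
a-\frac{\sqrt3}2(1-\bar\xi)>\Big(1+\frac{\sqrt3}2\Big)\Big[a\Big(1-\frac2N\Big)-a_*\Big]>0 .
$$

Add a small multiple of $w$ to $u$ and subtract the mean horizontal component. The resulting field $u'$ opens every contact that can occur near the crystal. There, (8) gives $d(u'\cdot r)/dt\ge f\cdot u'>0$. The control therefore leads out of a fixed closed neighborhood in bounded time. Equation (7), the steering property, and repeated trials make the exit almost sure. This completes (III).

How far do these results reach? They require $\tau$ and $\delta$ to be small, by an amount that depends on the system size. Freezing with probability one is proved at the critical particle number on long strips. For bulk crystals at fixed density, we prove permanence and formation with positive probability, but we do not exclude other final states. The waiting times may be very long. Permanence also relies on the truncation of the noise. The crystal pictured in Ref. [1] was obtained at $a\approx19$, outside our frozen window, and its lifetime remains a separate question.

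Within this range, freezing by heating is an exact property of the dynamics at infinite time, together with its hysteresis and its increase of energy. Ref. [1] observed that the particle number needed for crystallization grows roughly in proportion to the width. For the strips in (II), this number is exactly $2\lceil h\rceil$. Interpreted for a corridor, the threshold is sharp to a single pedestrian: at this number a permanent blocking is certain, while with one fewer the lanes always return.

---

[1] D. Helbing, I. J. Farkas, and T. Vicsek, Phys. Rev. Lett. **84**, 1240 (2000); arXiv:cond-mat/9904326.

[2] D. Helbing, Rev. Mod. Phys. **73**, 1067 (2001).

[3] B. Schmittmann, K. Hwang, and R. K. P. Zia, Europhys. Lett. **19**, 19 (1992); S. Nowak and A. Schadschneider, arXiv:1206.3084.

[4] T. Glanz and H. Löwen, J. Phys.: Condens. Matter **24**, 464114 (2012); H. Yu and R. L. Jack, arXiv:2305.05990.

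[5] A. Poncet, O. Bénichou, V. Démery, and G. Oshanin, Phys. Rev. Lett. **118**, 118002 (2017); K. A. Bacik, B. S. Bacik, and T. Rogers, Science **379**, 923 (2023).

[6] C. Reichhardt and C. J. O. Reichhardt, arXiv:1707.09438; T. Glanz, R. Wittkowski, and H. Löwen, arXiv:1511.02939; A. Tordeux and C. Totzeck, arXiv:2211.06503.

[7] F. Colonius and W. Kliemann, *The Dynamics of Control* (Birkhäuser, Boston, 2000).

[8] B. Maury and J. Venel, ESAIM: Math. Model. Numer. Anal. **45**, 145 (2011); arXiv:0901.0984. Inequality (9) is the prox-regularity estimate on which their theory rests.

[9] R. Connelly, Structural Topology **14**, 43 (1988); J.-N. Roux, Phys. Rev. E **61**, 6802 (2000).

[10] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems* (Springer, New York, 2007).

[11] K. Liffman, D. Y. C. Chan, and B. D. Hughes, Powder Technol. **72**, 255 (1992); D. C. Hong, Phys. Rev. E **47**, 760 (1993).
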